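\documentclass[reqno,11pt]{amsart}
\usepackage[textwidth=6.0in,textheight=8.8in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\p{\partial}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\al{\alpha}
\def\be{\beta}
\def\si{\sigma}
\def\de{\delta}
\def\la{\lambda}
\def\ep{\varepsilon}
\def\u{\bm u}
\def\v{\bm v}
\def\e{\bm e}
\def\om{\bm\omega}
\def\T{\mathbb T}
\def\bxi{\bar\xi^*}
\def\div{\operatorname{div}}
\def\curl{\operatorname{curl}}
\newcommand{\ml}[1]{\mathcal{#1}}

\begin{document}

\title[Transonic shocks in rectangular nozzles]
{A short proof of the stability of steady transonic shocks in 3D rectangular nozzles under small external forces}
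\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A recent theorem of Weng and Yang states that a normal transonic shock in a rectangular nozzle is stable under a small conservative force and a small change of the exit pressure. We give a short proof and a necessary correction. In streamline coordinates Weber's formula gives the vorticity explicitly, so the subsonic problem reduces to one div-curl system. The shock position then follows from the total mass and momentum balances. The correction concerns the $C^{2,\alpha}$ estimate of the supersonic flow, which we show to be false for some admissible forces. Under the original hypotheses we prove existence, local uniqueness and stability in $C^{1,\beta}$ for $\beta<\alpha$. We obtain the full $C^{2,\alpha}$ conclusion whenever the supersonic estimate holds, in particular for potentials of class $C^{4,\alpha'}$ with $\alpha'>\alpha$.
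\end{abstract}
\maketitle

\section{Introduction}

The steady flow of a polytropic gas under a small force $-\si\nabla\Phi$ obeys the Euler equations
\begin{equation}\label{euler}
\div(\rho\u)=0,\qquad
\div(\rho\u\otimes\u)+\nabla p=-\si\rho\nabla\Phi,\qquad
\div(\rho B\u)=0 .
\end{equation}
The pressure, enthalpy, sound speed and Bernoulli function are
\[
p=S\rho^\ga,\qquad h=\frac{\ga}{\ga-1}\frac p\rho,\qquad
c^2=(\ga-1)h,\qquad B=\frac12|\u|^2+h+\si\Phi,
\]
where $\ga>1$. When $\si=0$, a normal shock can stand at any cross section of a straight nozzle. The main theorem of Weng-Yang \cite{WY} says that a small axial force selects one position, near which a three dimensional transonic shock solution exists. This paper gives a short proof of that theorem and corrects its regularity statement.

\subsection{History and Literature}

The nozzle problem with given exit pressure goes back to Courant-Friedrichs \cite{CF}. For straight three dimensional ducts, Chen-Yuan \cite{CY} and Chen \cite{Chen} solved it with one point of the front fixed and the exit pressure given up to a constant. Fang-Xin \cite{FX} removed both restrictions in two dimensions by locating the shock through a solvability condition. Fang-Gao-Xiang \cite{FGX} used the monotonicity of that condition to prove uniqueness. Three dimensional shocks with nonconstant background states were treated by Yuan-Zhao \cite{YZ} in ducts with friction, and by Weng-Xin \cite{WX} for cylindrical flows.

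Weng-Yang \cite{WY} combined the method of \cite{FX} with the deformation-curl decomposition used in \cite{WX}. They first solve a linearized free boundary problem and then iterate near its solution. Each step solves two transport equations, a nonlinear equation for the shock position, and an enlarged div-curl system with an auxiliary unknown. We know of no other treatment of this problem.

\subsection{Problem formulation}

Let $\ml C=[-1,1]^2$, $\ml N=[0,L]\times\ml C$ and $0<\al<1$. A prime denotes the last two components of a vector, so that $x=(x_1,x')$. We write $\|\cdot\|_{k,\al;D}$ for the norm of $C^{k,\al}(\overline D)$, and $\ml U=(\u,S,B)$ for the state of the gas.

The background consists of two constant states $\bar{\ml U}_\pm=(\bar u_\pm,0,0,\bar S_\pm,\bar B)$ for $\si=0$. Their Mach numbers are $\bar M_\pm=\bar u_\pm/\bar c_\pm$, and they satisfy
\begin{equation}\label{background}
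\begin{gathered}
\bar J:=\bar\rho_-\bar u_-=\bar\rho_+\bar u_+,\qquad
\bar P:=\bar J\bar u_-+\bar p_-=\bar J\bar u_++\bar p_+,\\
\bar M_->1>\bar M_+>0,\qquad \bar p_+>\bar p_-,\qquad \bar S_+>\bar S_-.
\end{gathered}
\end{equation}
In particular $\bar u_->\bar u_+$. The assumptions on the data are those of \cite{WY}:
\begin{equation}\label{data}
\begin{gathered}
\Phi\in C^{3,\al}(\ml N),\qquad p_{ex}\in C^{2,\al}(\ml C),\qquad \Phi(0,\cdot)=0,\\
\p_i\Phi=\p_i^3\Phi=0,\quad \p_ip_{ex}=0\qquad\text{on }x_i=\pm1,\quad i=2,3.
\end{gathered}
\end{equation}

\begin{problem}\label{prob}
Find a front $x_1=\xi(x')$ and solutions $\ml U_\pm$ of \eqref{euler} in $\ml N_\pm=\{x\in\ml N:\pm(x_1-\xi(x'))>0\}$ such that:
\begin{enumerate}
\item $\ml U_-=\bar{\ml U}_-$ on $x_1=0$, and $p_+=\bar p_++\si p_{ex}$ on $x_1=L$;
\item $u_{i\pm}=0$ on the walls $x_i=\pm1$, $i=2,3$;
\item on the front, with unit normal $\bm n$ pointing downstream, $u_n=\u\cdot\bm n$ and $[f]=f_+-f_-$,
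\begin{equation}\label{RH}
[\rho u_n]=0,\qquad[\rho u_n\u+p\bm n]=0,\qquad[B]=0.
\end{equation}
\end{enumerate}
\end{problem}

\subsection{Main results and comments}

Following \cite{WY}, put
\[
F(t)=\bar K\int_{\ml C}\Phi(t,x')\,dx'
-\frac{\bar\rho_+}{1-\bar M_+^2}\int_{\ml C}\Phi(L,x')\,dx',
\qquad \bar K=\bar\rho_++\frac{\ga-1}{\ga+1}\bar\rho_-,
\]
and assume that
\begin{equation}\label{range}
\inf_{(0,L)}F<\int_{\ml C}p_{ex}\,dx'<\sup_{(0,L)}F,
\qquad \int_{\ml C}\p_1\Phi(t,x')\,dx'\ne0\quad\text{for }0<t<L.
\end{equation}
Then $F'$ has no zero in $(0,L)$, so exactly one $\bxi\in(0,L)$ satisfies $F(\bxi)=\int_{\ml C}p_{ex}\,dx'$. We measure a solution by
\[
\ml E_{k,\theta}=\sum_\pm\|\ml U_\pm-\bar{\ml U}_\pm\|_{k,\theta;\ml N_\pm}
+\|\xi-\bxi\|_{k+1,\theta;\ml C}.
\]
Let $\T=(\mathbb R/4\mathbb Z)^2$. By \eqref{data}, even reflection in the walls extends $\Phi$ to $[0,L]\times\T$ and $p_{ex}$ to $\T$ with the same regularity.

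\begin{theorem}\label{main}
Assume \eqref{background}, \eqref{data} and \eqref{range}, and let $0<\be<\al$. There are positive constants $\si_*,\ep_*,C$, depending only on the background, $L$, $\al$, $\be$, $\Phi$ and $p_{ex}$, such that the following holds for $0<\si\le\si_*$.
\begin{enumerate}
\item[(i)] Problem~\ref{prob} has exactly one solution with $\ml E_{1,\be}\le\ep_*$. It satisfies $\ml E_{1,\be}\le C\si$. Moreover $u_{1-}>c_-$ in $\ml N_-$, $|\u_+|<c_+$ in $\ml N_+$, and $[S]>0$ on the front.
\item[(ii)] If this solution has $\|\ml U_--\bar{\ml U}_-\|_{2,\al;\ml N_-}\le\ep_*$, then $\ml U_+\in C^{2,\al}$, $\xi\in C^{3,\al}$ and
\[
\ml E_{2,\al}\le C\bigl(\si+\|\ml U_--\bar{\ml U}_-\|_{2,\al;\ml N_-}\bigr).
\]
\item[(iii)] If $\nabla\Phi\in C([0,L];H^{3+\al}(\T))$, then $\ml E_{2,\al}\le C\si$. This applies if $\Phi\in C^{4,\al'}(\ml N)$ for some $\al'>\al$, and also if $\Phi$ depends only on $x_1$.
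\end{enumerate}
\end{theorem}

Theorem~1.3 of \cite{WY} asserts that \eqref{background}, \eqref{data} and \eqref{range} alone give a unique solution with $\ml E_{2,\al}\le C\si$. In that generality the assertion is false.

\begin{proposition}\label{counter}
For every background and every $\al\in(0,1)$ there are $\Phi$ and $p_{ex}$ satisfying \eqref{data} and \eqref{range} for which no sequence of solutions of Problem~\ref{prob} with $\si\to0$ has $\ml E_{2,\al}=O(\si)$.
\end{proposition}

The obstruction lies ahead of the shock. The supersonic flow is governed by a wave equation in two space variables, whose solutions lose H\"older regularity by focusing. Lemma~2.1 and Proposition~3.1 of \cite{WY} claim the estimate
\begin{equation}\label{upclaim}
\|\ml U_--\bar{\ml U}_-\|_{2,\al;\ml N_-}=O(\si),
\end{equation}
which allows no such loss. Whenever \eqref{upclaim} holds, parts (i) and (ii) give every conclusion of \cite[Theorem~1.3]{WY}. Since \eqref{upclaim} is itself one of those conclusions, Theorem~\ref{main} proves that statement for all data for which it is true. Uniqueness holds here in a larger class, of size independent of $\si$. We do not claim that the exponents in (i) and (iii) are optimal.

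Two observations shorten the proof. First, in coordinates that follow the streamlines from the front, the entropy and the vorticity are given by explicit formulas. No transport problem is solved in the iteration. The curl equation has an exact curl on its right side, and the tangential jump conditions are always integrable, so no auxiliary unknown is needed. Second, we keep the mean position of the front as a parameter and let the exit pressure change by an unknown constant $\kappa$. This produces a family of exact Euler flows, whose mass and momentum balances give $\kappa$ to leading order. No linear approximation has to be constructed.

\begin{remark}
The ingredients have the following sources. The vorticity formula is Weber's transformation \cite{Weber} in its nonisentropic form; see Eckart \cite{Eckart} and \cite[Section~5.3]{Webb}. Lagrangian coordinates are standard for plane transonic shocks, as in \cite{FX}. The reflection in the walls and the free constant in the exit pressure are in \cite{CY}. The splitting of the front into a mean and a profile is used in \cite{YZ}. As in \cite{WY}, the iteration is bounded in a high norm and contracts in a lower one. The loss of derivatives for the wave equation outside $L^2$ is classical; see \cite{Littman}. No result of \cite{WY} is used.
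\end{remark}

Section~\ref{sec:up} constructs the supersonic flow and proves Proposition~\ref{counter}. Section~\ref{sec:fixed} writes the subsonic problem in streamline coordinates. Section~\ref{sec:iter} solves it, locates the shock and proves Theorem~\ref{main}.

\section{The supersonic flow}\label{sec:up}

For $\nu=k+\theta$ with $0<\theta<1$, let $|\cdot|_\nu$ be the norm of $C^\nu:=C^{k,\theta}$. A function is called \emph{symmetric} if it is even about the planes $x_i=\pm1$, $i=2,3$. A vector field is called symmetric if, about $x_i=\pm1$, its $i$th component is odd and the others are even. A continuous symmetric field satisfies the wall conditions. A symmetric curl free field on $\T$, or on a slab $[t_0,L]\times\T$, has zero periods and is therefore the gradient of a symmetric function.

\subsection{Weber's formula}

Put $s=\ga^{-1}\log(S/\bar S_+)$, so that $dh=dp/\rho+h\,ds$. For $C^1$ flows, \eqref{euler} is equivalent to
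\begin{equation}\label{crocco}
\div(\rho\u)=0,\qquad \u\cdot\nabla B=0,\qquad
\curl\u\times\u=h\nabla s-\nabla B.
\end{equation}
The last two equations imply $\u\cdot\nabla s=0$. We write $\{a_1,a_2,a_3\}=\det(\nabla a_1,\nabla a_2,\nabla a_3)$. For $C^1$ functions one has, in the sense of distributions,
\begin{equation}\label{jac}
\nabla a_1\times\nabla a_2=\curl(a_1\nabla a_2),\qquad
\{a_1,a_2,a_3\}=\div(a_1\nabla a_2\times\nabla a_3).
\end{equation}

\begin{lemma}\label{weber}
Let $X(y)$ be a $C^1$ map with invertible differential on $[t_0,L]\times\T$ or $[t_0,L]\times\ml C$. Let $(\u,h,s)$ be a $C^1$ state on its image with $B$ constant. Put $\v=\u\circ X$, and regard $h$ and $s$ as functions of $y$. Suppose that $\p_1X=\la\v$ with $0<\la\in C^1$, that $\p_1s=0$, and that the form $\v\cdot dX$ is closed on $\{y_1=t_0\}$. Then the last equation in \eqref{crocco} holds if and only if
\begin{equation}\label{Omega}
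\Omega:=\sum_{i=1}^3\nabla v_i\times\nabla X_i-\nabla\tau\times\nabla s=0,
\qquad\text{where }\ \tau=\int_{t_0}^{y_1}(\la h)(t,y')\,dt .
\end{equation}
\end{lemma}

\begin{proof}
By the chain rule,
\[
(\Omega\times\e_1)_j=\p_1\v\cdot\p_jX-\p_1X\cdot\p_j\v-\la h\,\p_js
=\la\,(\curl_x\u\times\u-h\nabla_xs)\cdot\p_jX .
\]
So the last equation in \eqref{crocco} says that $\Omega_2=\Omega_3=0$. In that case $\p_1\Omega_1=\div\Omega=0$ by \eqref{jac}. On $\{y_1=t_0\}$ we have $\tau=0$, hence $\Omega_1=\p_2\v\cdot\p_3X-\p_3\v\cdot\p_2X=0$. Thus $\Omega_1\equiv0$.
\end{proof}

\subsection{Existence of the supersonic flow}

For $S=\bar S_-$ and $W=(\u,h)$, the Euler equations read
\begin{equation}\label{upsys}
\u\cdot\nabla\u+\nabla h=-\si\nabla\Phi,\qquad c^{-2}\u\cdot\nabla h+\div\u=0 .
\end{equation}
This system has the form $\sum_i\ml A_i(W)\p_iW=\ml F(x)$. The matrices $\ml A_i$ are smooth and symmetric, and $\ml A_1$ is positive definite near the background value $\bar W_-$ because $\bar M_->1$. We use the standard theory of such systems, with $x_1$ as time, in the following form; see \cite{Kato}, \cite{Metivier} and \cite[Chapter~16]{Taylor}.

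\smallskip\noindent
\textbf{(H)} \emph{Let $\nu>1$ be real. If $\ml F$ is small in $C([0,L];H^{\nu+1}(\T))$, there is a solution with $W(0,\cdot)=\bar W_-$ and
\[
\|W-\bar W_-\|_{C([0,L];H^{\nu+1})}+\|\p_1W\|_{C([0,L];H^\nu)}\le C\|\ml F\|_{C([0,L];H^{\nu+1})}.
\]
Two Lipschitz solutions near $\bar W_-$ with the same values on $x_1=0$ agree in $\{0\le x_1\le\xi(x')\}$, provided that $\ml A_1-\p_2\xi\,\ml A_2-\p_3\xi\,\ml A_3>0$ on the graph of $\xi$.}

\begin{proposition}\label{up}
For small $\si$, system \eqref{upsys} has a symmetric solution $W_-$ on $[0,L]\times\T$ with $W_-(0,\cdot)=\bar W_-$ and
\[
|W_--\bar W_-|_{1+\be}\le C\si,\qquad B_-=\bar B,\qquad\curl\u_-=0 .
\]
Under the assumption of Theorem~\ref{main}(iii), also $|W_--\bar W_-|_{2+\al}\le C\si$.
\end{proposition}

\begin{proof}
Since $\be<\al$, we have $\nabla\Phi\in C([0,L];H^{2+\be}(\T))$. Apply (H) with $\nu=1+\be$, or with $\nu=2+\al$ in the second case, and write $\nu=k+\theta$. By Sobolev embedding, the map $x_1\mapsto W_-(x_1,\cdot)-\bar W_-$ is bounded in $C^\nu(\T)$ and Lipschitz in $C^{\nu-1}(\T)$, with constants $C\si$. By interpolation it is $\theta$-H\"older with values in $C^k(\T)$. Hence its $x'$-derivatives of order at most $k$ are $O(\si)$ in $C^\theta([0,L]\times\T)$. Solving \eqref{upsys} for $\p_1W_-$ gives the same bound for the remaining derivatives.

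Symmetry follows from uniqueness. Every streamline starts at the entrance, so $B_-=\bar B$. Apply Lemma~\ref{weber} to the streamlines parametrized by $x_1$, with $t_0=0$. Since $s$ is constant, \eqref{Omega} says that the pullback of $d(\u_-\cdot dx)$ vanishes.
\end{proof}

\subsection{Loss of H\"older regularity}

This subsection is not used in the proof of Theorem~\ref{main}.

\begin{proof}[Proof of Proposition~\ref{counter}]
Put $b=(\bar M_-^2-1)^{1/2}$ and fix $0<t_0<t_1<\min(b,L/2)$. Take a smooth $\chi\ge0$, $\chi\not\equiv0$, with compact support in $\{0<b|x'|<t_0/2\}$, and set
\[
\Phi(x)=x_1+\chi(x')\,(x_1+b|x'|-t_0)_+^{3+\al},\qquad p_{ex}\equiv\tfrac14F(L/2).
\]
Then $\Phi\in C^{3,\al}$, $\Phi(0,\cdot)=0$, $\Phi=x_1$ near the walls, and $\p_1\Phi\ge1$. So \eqref{data} and \eqref{range} hold, and $\bxi=L/2$.

Suppose that solutions with $\ml E_{2,\al}=O(\si)$ exist along a sequence $\si\to0$. Their upstream parts have $S=\bar S_-$ and so solve \eqref{upsys}. A subsequence of $(W_--\bar W_-)/\si$ converges in $C^2([0,t_1]\times\ml C)$ to a limit $(\dot\u,\dot h)\in C^{2,\al}$. This limit vanishes on $x_1=0$ and satisfies
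\[
\bar u_-\p_1\dot\u+\nabla\dot h=-\nabla\Phi,\qquad
\bar u_-\p_1\dot h+\bar c_-^2\div\dot\u=0 .
\]
The first equation gives $\dot h=-\bar u_-\dot u_1-\Phi$ and then $\p_1\dot\u=\nabla\dot u_1$. Hence $\dot\u=-\bar u_-\bar c_-^{-2}\nabla\phi$, where $\phi\in C^{3,\al}$ has zero Cauchy data and
\[
b^2\p_1^2\phi-\p_2^2\phi-\p_3^2\phi=\p_1\Phi .
\]
For $t\le t_1$ the backward cone from $(t,0,0)$ does not meet the walls. Poisson's formula and the substitution $\zeta=t-x_1-b|x'|$ give
\begin{align*}
\phi(t,0,0)&=\frac1{2\pi}\int_0^t\!\int_{b|x'|<t-x_1}
\frac{\p_1\Phi(x)\,dx'\,dx_1}{\sqrt{(t-x_1)^2-b^2|x'|^2}}=\frac{t^2}{2b^2}+I(t),\\
I(t)&=\frac{3+\al}{2\pi}\int\chi(x')\int_0^{(t-t_0)_+}
\frac{(t-t_0-\zeta)^{2+\al}}{\sqrt{\zeta(\zeta+2b|x'|)}}\,d\zeta\,dx' .
\end{align*}
The function $I$ belongs to $C^{3,\al}$ and vanishes for $t\le t_0$, so $I(t)=O((t-t_0)_+^{3+\al})$. But the last formula gives $I(t)\ge c_0(t-t_0)_+^{5/2+\al}$ with $c_0>0$. This is a contradiction.
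\end{proof}

\section{Reformulation of the subsonic problem on a fixed domain}\label{sec:fixed}

\subsection{The Rankine-Hugoniot conditions}

Consider states near the background, with $S_-=\bar S_-$ and $B_-=\bar B$, and a front of small slope. Conditions \eqref{RH} say that $[\u]$ is parallel to $\bm n$ and that
\[
[\rho u_n]=[\rho u_n^2+p]=[\tfrac12u_n^2+h]=0 .
\]
Since $[u_n]\ne0$, the middle equation may be replaced by Prandtl's relation \cite{CF},
\begin{equation}\label{prandtl}
(\ga+1)u_{n+}u_{n-}=(\ga-1)u_{n\pm}^2+2c_\pm^2 .
\end{equation}
So the state behind the shock is a smooth function of $(W_-,\nabla\xi)$. Denote the resulting values of $u_{1+}-\bar u_+$ and $s_+$ by $\mathsf g$ and $\mathsf s$. Then \eqref{RH} implies
\begin{equation}\label{RH2}
\begin{gathered}
B_+=\bar B,\qquad s_+=\mathsf s(W_-,\nabla\xi),\\
u_{1+}-\bar u_+=\mathsf g(W_-,\nabla\xi),\qquad [\u']+[u_1]\nabla\xi=0 .
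\end{gathered}
\end{equation}
These conditions determine $\ml U_+$, so they are equivalent to \eqref{RH}. The functions $\mathsf g,\mathsf s$ are invariant under the wall reflections. For $W_-=\bar W_-$ they are smooth functions of $n_1=(1+|\nabla\xi|^2)^{-1/2}$ alone. Therefore
\begin{equation}\label{quad}
|\mathsf g(\bar W_-,\nabla\xi)|+|\mathsf s(\bar W_-,\nabla\xi)|\le C|\nabla\xi|^2 .
\end{equation}

\subsection{The change of coordinates}

Let $Q=[\bxi,L]\times\T$, with faces $\Ga_s=\{y_1=\bxi\}$ and $\Ga_e=\{y_1=L\}$. Let $\mathfrak X^\nu$ be the space of triples $z=(V,\eta,\kappa)$, where $V$ is a symmetric vector field on $Q$, $\eta$ is a symmetric function on $\T$ with mean zero, $\kappa\in\mathbb R$, and
\[
|z|_\nu:=|V|_\nu+|\eta|_{\nu+1}+|\kappa|<\infty .
\]
Given a small $z\in\mathfrak X^{1+\be}$ and a small $r\in\mathbb R$, define
\begin{equation}\label{defs}
\begin{gathered}
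\xi=\bxi+r+\eta,\qquad \v=\bar u_+\e_1+V,\qquad \la=\frac{L-\xi}{(L-\bxi)v_1},\\
X=(\xi(y'),y')+\int_{\bxi}^{y_1}\la\v\,dt,\qquad Y=X-y,\\
h=\bar B-\tfrac12|\v|^2-\si\Phi(X),\qquad
s=\mathsf s(W_-,\nabla\eta),\qquad
\tau=\int_{\bxi}^{y_1}\la h\,dt .
\end{gathered}
\end{equation}
Here and in \eqref{rhs}, $W_-$ is evaluated at $(\xi(y'),y')$. The component $X_1$ is affine in $y_1$ and runs from $\xi(y')$ to $L$. The pair $(h,s)$ determines $\rho$ and $p$. Put
\[
\bm m=\rho\v/\bar\rho_+-\bar u_+\e_1,\qquad A=\operatorname{diag}(1-\bar M_+^2,1,1).
\]
At constant entropy $dp=c^2d\rho=\rho\,dh$. Hence
\begin{equation}\label{quad2}
|\bm m-AV|+|p-\bar p_++\bar JV_1|\le C|V|^2\qquad\text{when }s=\si\Phi=0 .
\end{equation}

The problem on the fixed domain is
\begin{equation}\label{sys}
\begin{cases}
\curl V=\om,\qquad \div(AV)=f&\text{in }Q,\\
V_1=g_s,\qquad (\bar u_--\bar u_+)\nabla\eta-V'=\bm q&\text{on }\Ga_s,\\
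\bar JV_1+\kappa=g_e&\text{on }\Ga_e,
\end{cases}
\end{equation}
with right sides
\begin{equation}\label{rhs}
\begin{aligned}
\om&=\nabla\tau\times\nabla s-\sum_i\nabla V_i\times\nabla Y_i,\\
f&=\div(AV-\bm m)-\sum_{\rm cyc}\bigl(\{m_i,Y_j,X_k\}+\{m_i,y_j,Y_k\}\bigr),\\
g_s&=\mathsf g(W_-,\nabla\eta),\qquad
\bm q=(V_1+\bar u_--u_{1-})\nabla\eta-\u_-',\\
g_e&=p-\bar p_++\bar JV_1-\si p_{ex}(X').
\end{aligned}
\end{equation}
The second sum runs over the cyclic permutations $(i,j,k)$ of $(1,2,3)$.

\begin{lemma}[Equivalence]\label{equiv}
Let $W_-$ be the flow of Proposition~\ref{up}. The following holds with smallness thresholds independent of $\si$.
\begin{enumerate}
\item[(a)] Let $(z,r)$ solve \eqref{sys}-\eqref{rhs} with $|z|_{1+\be}+|r|$ small. Then $X$ is a diffeomorphism of $Q$ onto $\{\xi\le x_1\le L\}$. The state $(\u_+,s_+,B_+)=(\v,s,\bar B)\circ X^{-1}$, together with $W_-$ and $\xi$, solves Problem~\ref{prob} with exit pressure $\bar p_++\si p_{ex}+\kappa$.
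\item[(b)] Every solution of Problem~\ref{prob} with $\ml E_{1,\be}$ small arises in this way, with $\kappa=0$ and $|z|_{1+\be}+|r|\le C\ml E_{1,\be}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Extend $Y$ to $\mathbb R^3$, periodically in $y'$ and constantly in $y_1$ beyond each face. Its Lipschitz constant is small, so $y+Y$ is a bi-Lipschitz bijection of $\mathbb R^3$. It maps $\{y_1<\bxi\}$ onto $\{x_1<\xi\}$ and $\{y_1>L\}$ onto itself. This proves the claim about $X$.

The curl equation in \eqref{sys} is \eqref{Omega}. The divergence equation is the mass equation, because
\[
\div(AV)-f=\sum_{\rm cyc}\{m_i,X_j,X_k\}=\bar\rho_+^{-1}\det(DX)\,\div_x(\rho\u_+) .
\]
The conditions on $\Ga_s$ are the second line of \eqref{RH2}, and the first line holds by \eqref{defs}. The condition on $\Ga_e$ is $p=\bar p_++\si p_{ex}+\kappa$. Finally, \eqref{RH2} gives $\v\cdot dX=\u_-\cdot dX$ on $\Ga_s$, and this form is closed because $\curl\u_-=0$. So Lemma~\ref{weber} applies and \eqref{crocco} holds. The wall conditions follow from symmetry.

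(b) Upstream, $S=\bar S_-$ by transport from the entrance. The symmetric extension of $(\u,h)$ is a Lipschitz solution of \eqref{upsys}, so it equals $W_-$ by (H). Hence \eqref{RH2} holds. Its last equation gives $\p_i\xi=0$ on $x_i=\pm1$. Thus $\xi$ extends evenly to a function $\bxi+r+\eta\in C^{2+\be}(\T)$, where $\eta$ has mean zero.

Downstream, the walls are invariant under the flow and $x_1-\xi(x')$ increases along it. So the streamline from $(\xi(y'),y')$ reaches the exit. Parametrize it as $X(y_1,y')$, $\bxi\le y_1\le L$, with $X_1$ affine in $y_1$. Then $X$ is bounded in $C^{1+\be}$ on the box $[\bxi,L]\times\ml C$, and $V=\u_+\circ X-\bar u_+\e_1$ has norm at most $C\ml E_{1,\be}$ there. Since $B$ and $s$ are constant on streamlines, \eqref{defs} holds. By Lemma~\ref{weber} and the identifications in (a), \eqref{sys} holds on the box with $\kappa=0$.

It remains to show that the symmetric extension of $V$ is of class $C^{1+\be}$. On $y_2=\pm1$ we have $v_2=0$, so we need $w:=|\p_2v_1|+|\p_2v_3|$ to vanish there. On this wall $X_2=\pm1$ and $\p_2\xi=\p_2X_1=\p_2s=(\p_2\Phi)(X)=0$. Differentiating \eqref{defs} therefore gives
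\[
|\p_2X_3|+|\p_2\tau|\le C\int_{\bxi}^{y_1}w\,dt,
\]
while $\Omega\times\e_2=0$ gives
\[
\p_2v_1\,\p_jX_1+\p_2v_3\,\p_jX_3=\p_2X_3\,\p_jv_3+\p_2\tau\,\p_js,\qquad j=1,3 .
\]
As $DX$ is close to the identity, $w\le C\int_{\bxi}^{y_1}w\,dt$. Gronwall's inequality yields $w=0$. The same argument applies on $y_3=\pm1$.
\end{proof}

\section{The nonlinear iteration and the shock position}\label{sec:iter}

In this section $\nu\in\{1+\be,\,2+\al\}$. The constants $C$ are independent of $\si$ and of the parameter $\ep$ introduced below.

\subsection{The linear problem}

We use the Schauder theory of the Neumann problem in the following form; see \cite{ADN,Lieberman}.

\smallskip\noindent
\textbf{(S)} \emph{Let $\theta>0$ be a noninteger, $\bm H\in C^\theta(Q)$ and $g\in C^\theta(\p Q)$. The problem
\[
\div(A\nabla\phi)=\div\bm H\quad\text{in }Q,\qquad\p_1\phi=g\quad\text{on }\p Q
\]
has a weak solution $\phi\in C^1(Q)$ if and only if $(1-\bar M_+^2)g-H_1$ has the same integral over $\Ga_s$ and $\Ga_e$. The solution is unique up to a constant, and $|\nabla\phi|_\theta\le C(|\bm H|_\theta+|g|_\theta)$.}

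\begin{lemma}\label{linear}
Let $\bm G,\bm H\in C^\be(Q)$ and $g_s,\bm q,g_e\in C^\nu(\T)$ be symmetric. Suppose that $\om=\curl\bm G$ and $f=\div\bm H$ belong to $C^{\nu-1}(Q)$, and that
\begin{equation}\label{compat}
\p_2q_3-\p_3q_2=-\omega_1\qquad\text{on }\Ga_s .
\end{equation}
Then the linear system \eqref{sys} has a unique solution $z\in\mathfrak X^\nu$, and
\begin{align}
|z|_\nu&\le C\bigl(|(\om,f)|_{\nu-1}+|(g_s,\bm q,g_e)|_\nu\bigr),\label{high}\\
|z|_\be&\le C\,|(\bm G,\bm H,g_s,\bm q,g_e)|_\be .\label{low}
\end{align}
\end{lemma}

\begin{proof}
For symmetric $V$, the curl equation means that $V=\bm G+\nabla\phi$. The divergence equation and the two conditions on $V_1$ then form a Neumann problem for $\phi$, with right side $\div(\bm H-A\bm G)$. By (S) it is solvable for exactly one $\kappa$. This determines $(V,\kappa)$ and bounds it as in \eqref{low}. By uniqueness, $V$ is symmetric.

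To prove \eqref{high} for $(V,\kappa)$, we may first mollify $V$ and the data in $y'$ with a radial kernel, which preserves the equations. Then $\p_2V$ and $\p_3V$ are continuous, and the equations give $V\in C^1(Q)$. For $i=2,3$, the identity $\nabla V_i=\p_iV-\om\times\e_i$ yields
\[
\div(A\nabla V_i)=\div\bigl(f\e_i-A(\om\times\e_i)\bigr)\ \text{ in }Q,\qquad
\p_1V_i=\p_iV_1-(\om\times\e_i)_1\ \text{ on }\p Q .
\]
On $\p Q$ the term $\p_iV_1$ equals $\p_ig_s$ or $\p_ig_e/\bar J$. So (S) with $\theta=\nu-1$ bounds $\nabla V_2$ and $\nabla V_3$, and the equations then bound $\nabla V_1$. Since $V_i=0$ on $y_i=\pm1$ and $V_1=g_s$ on $\Ga_s$, this bounds $|V|_\nu$. The condition on $\Ga_e$ bounds $\kappa$.

Finally, $V'+\bm q$ is symmetric and curl free on $\Ga_s$ by \eqref{compat}. It equals $(\bar u_--\bar u_+)\nabla\eta$ for a unique $\eta$ of mean zero, and this $\eta$ obeys both estimates.
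\end{proof}

\subsection{The iteration map}

In this subsection $W_-$ may be any symmetric $C^\nu$ function on $[0,L]\times\T$ with $\curl\u_-=0$. Put
\[
\si_\nu=\si+|W_--\bar W_-|_\nu .
\]
For every small $(z,r)$, the functions \eqref{rhs} satisfy the hypotheses of Lemma~\ref{linear}. Indeed, \eqref{jac} provides symmetric $\bm G$ and $\bm H$. On $\Ga_s$ we have $\tau=0$ and $Y=(r+\eta,0,0)$, and $\u_-'+u_{1-}\nabla\eta$ is curl free. So both sides of \eqref{compat} equal $\p_2V_1\p_3\eta-\p_3V_1\p_2\eta$. Let $\ml T_rz$ be the solution of the linear system with these right sides.

\begin{lemma}\label{estimates}
There is $C_0\ge1$ such that, for all small $\ep$ and $\si_\nu,|z|_\nu,|\tilde z|_\nu,|r|,|\tilde r|\le\ep$,
\[
|\ml T_rz|_\nu\le C_0(\si_\nu+\ep|z|_\nu),\qquad
|\ml T_rz-\ml T_{\tilde r}\tilde z|_\be\le C_0\ep\bigl(|z-\tilde z|_\be+|r-\tilde r|\bigr).
\]
\end{lemma}

\begin{proof}
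Let $\de$ denote the difference between the values of a quantity at $(z,r)$ and at $(\tilde z,\tilde r)$, and put $d=|\de z|_\be+|\de r|$. We have $Y=(r+\eta)\e_1+\int_{\bxi}^{y_1}(\la\v-\e_1)\,dt$. The integrand is a smooth function of $(r+\eta,V)$ that vanishes at the origin. Hence
\begin{equation}\label{estY}
|Y|_\nu\le C\ep,\qquad|\de Y|_\be\le Cd .
\end{equation}
The data enter through
\[
\ml D=\bigl(W_-(\xi(y'),y')-\bar W_-,\ \si\Phi(X),\ \si p_{ex}(X')\bigr).
\]
The chain rule gives $|\ml D|_\nu\le C\si_\nu$. The formula $\de(\varphi(X))=\de Y\cdot\int_0^1\nabla\varphi(\tilde X+t\,\de Y)\,dt$, applied to each entry, gives $|\de\ml D|_\be\le C\ep d$.

Let $R$ be any of $s$, $\bm m-AV$, $g_s$, $\bm q$, $g_e$. It is a smooth function of $(V,\nabla\eta,\ml D)$. By \eqref{quad}, \eqref{quad2} and the formula for $\bm q$, it is $O(|V|^2+|\nabla\eta|^2)$ when $\ml D=0$. Taylor's formula gives
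\begin{equation}\label{estR}
|R|_\nu\le C(\si_\nu+\ep|z|_\nu),\qquad|\de R|_\be\le C\ep d .
\end{equation}
Also $|\tau|_\nu\le C$, $|\bm m|_\nu\le C(\si_\nu+|z|_\nu)$ and $|\de\tau|_\be+|\de\bm m|_\be\le Cd$. Therefore $|(\om,f)|_{\nu-1}\le C(\si_\nu+\ep|z|_\nu)$, and \eqref{high} proves the first estimate.

For the second, expand $\de\om$ and $\de f$ one factor at a time. The products in \eqref{jac} are alternating, so the factor carrying $\de$ can always be taken as the undifferentiated one. Thus $\de\om=\curl\bm G$ with
\[
\bm G=\de\tau\,\nabla s-\de s\,\nabla\tilde\tau-\sum_i\bigl(\de V_i\,\nabla Y_i-\de Y_i\,\nabla\tilde V_i\bigr).
\]
Likewise $\de f=\div\bm H$, where $\bm H$ is the sum of $\de(AV-\bm m)$ and terms $\pm\de a_1\,\nabla a_2\times\nabla a_3$. In each such term, $a_1$ is a component of $\bm m$ or $Y$, and at least one of $a_2,a_3$ is a component of $\bm m$, $\tilde{\bm m}$, $Y$ or $\tilde Y$. Both fields are symmetric, and the bounds above give $|(\bm G,\bm H)|_\be\le C\ep d$. Now apply \eqref{low}.
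\end{proof}

\begin{proposition}\label{fixed}
Let $\ep$ be small and $2C_0\si_{1+\be}\le\ep$. For each $|r|\le\ep$, problem \eqref{sys}-\eqref{rhs} has exactly one solution $z(r)$ with $|z(r)|_{1+\be}\le\ep$, and
\begin{equation}\label{estz}
|z(r)|_{1+\be}\le2C_0\si_{1+\be},\qquad|z(r)-z(\tilde r)|_\be\le2C_0\ep|r-\tilde r| .
\end{equation}
If also $2C_0\si_{2+\al}\le\ep$, then $|z(r)|_{2+\al}\le2C_0\si_{2+\al}$.
\end{proposition}

\begin{proof}
Take $C_0\ep\le1/2$. By the Arzel\`a-Ascoli theorem, closed balls of $\mathfrak X^\nu$ are complete for $|\cdot|_\be$. By Lemma~\ref{estimates}, $\ml T_r$ maps the ball $\{|z|_{1+\be}\le\ep\}$ into itself and is a contraction for this norm. The same lemma, applied to the fixed points, gives \eqref{estz}. In the last case the iterates $\ml T_r^n0$ stay in the ball $\{|z|_{2+\al}\le2C_0\si_{2+\al}\}$, and so does their limit.
\end{proof}

\subsection{Determination of the shock position}

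Let $W_-$ again be the flow of Proposition~\ref{up}, so that $\si_{1+\be}\le C\si$. Take $\si$ so small that $2C_0\si_{1+\be}\le\ep$. By Lemma~\ref{equiv}(a), each $z(r)$ is an Euler flow with a shock, and its exit pressure exceeds the prescribed one by the constant $\kappa(r)$.

For two functions of $r\in[-\ep,\ep]$, write $\approx$ if their difference is bounded by $C\si^2$ and has Lipschitz constant at most $C\ep\si$.

\begin{lemma}\label{position}
One has $4\kappa(r)\approx\si\bigl(F(\bxi+r)-F(\bxi)\bigr)$.
\end{lemma}

\begin{proof}
\emph{Step~1. Dependence on $r$.} By \eqref{estR} and \eqref{estz}, the functions $V,s,\eta$ are $O(\si)$ in $C^1$, and they change by $O(\ep|\de r|)$ when $r$ changes by $\de r$. If a point $x=X(y)=\tilde X(\tilde y)$ lies in both subsonic regions, then $|y-\tilde y|\le C|\de r|$ by \eqref{estY}. Hence
\begin{equation}\label{estU}
|\ml U_\pm-\bar{\ml U}_\pm|+|\eta|\le C\si,\qquad
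|\de\ml U_+(x)|+|\de\eta|\le C\ep|\de r| .
\end{equation}

\emph{Step~2. The balance laws.} Put $J=\rho u_1$ and $P=\rho u_1^2+p$. The flow is a weak solution of \eqref{euler} in $\ml N$. Integrating the mass equation and the first momentum equation over $\ml N$ gives
\[
\int_{x_1=L}(J-\bar J)\,dx'=0,\qquad
\int_{x_1=L}(P-\bar P)\,dx'=-\si\int_{\ml N}\rho\,\p_1\Phi\,dx .
\]
We have $\si\int_{\ml N_\pm}(\rho-\bar\rho_\pm)\p_1\Phi\,dx\approx0$, by \eqref{estU} and because the region between two fronts has volume $O(|\de r|)$. So we may replace $\rho$ by $\bar\rho_\pm$ and integrate in $x_1$. Using \eqref{estU} again to replace $\xi$ by $\bxi+r$, we find
\begin{equation}\label{balance}
\int_{x_1=L}(P-\bar P+\bar\rho_+\si\Phi)\,dx'
\approx\si(\bar\rho_+-\bar\rho_-)\int_{\ml C}\Phi(\bxi+r,x')\,dx' .
\end{equation}

\emph{Step~3. The exit pressure.} Let a dot denote the first variation at the state $\bar{\ml U}_+$, $\si\Phi=0$. Then $\dot J=\bar\rho_+\dot u_1+\bar u_+\dot\rho$ and $\dot P=\bar u_+\dot J+\bar J\dot u_1+\dot p$. The relation $B=\bar B$ gives
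\[
(\ga-1)(\bar J\dot u_1+\bar\rho_+\si\Phi)+\ga\dot p-\bar c_+^2\dot\rho=0 .
\]
Put $\mu=1+(\ga-1)\bar M_+^2$. Eliminating $\dot\rho$ and $\dot u_1$, we obtain
\[
\mu(\dot P+\bar\rho_+\si\Phi)=(\mu+1)\bar u_+\dot J+(1-\bar M_+^2)\dot p+\bar\rho_+\si\Phi .
\]
The actual differences $P-\bar P$, $J-\bar J$ and $p-\bar p_+$ satisfy this identity up to a smooth function of $(\ml U_+-\bar{\ml U}_+,\si\Phi)$ that vanishes to second order. By \eqref{estU}, the integral of that remainder over the exit is $\approx0$. Now integrate over the exit, where $\int(p-\bar p_+)\,dx'=\si F(\bxi)+4\kappa$. Step~2 gives
\[
\si F(\bxi)+4\kappa\approx
\si\,\frac{\mu(\bar\rho_+-\bar\rho_-)}{1-\bar M_+^2}\int_{\ml C}\Phi(\bxi+r,x')\,dx'
-\frac{\si\bar\rho_+}{1-\bar M_+^2}\int_{\ml C}\Phi(L,x')\,dx' .
\]
By \eqref{prandtl}, $\bar\rho_-/\bar\rho_+=\bar u_+/\bar u_-=(\ga+1)\bar M_+^2/(\mu+1)$. Therefore
\[
\frac{\mu(\bar\rho_+-\bar\rho_-)}{1-\bar M_+^2}=\frac{2\mu\bar\rho_+}{\mu+1}
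=\bar\rho_++\frac{(\ga-1)\bar M_+^2}{\mu+1}\bar\rho_+=\bar K,
\]
and the right side above is $\si F(\bxi+r)$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We choose $\ep$ first, then $\ep_*$, and finally $\si_*$.

(i) Recall that $F'(\bxi)\ne0$. Fix $\ep$ so small that $|F'(\bxi+r)-F'(\bxi)|+C\ep\le\frac12|F'(\bxi)|$ for $|r|\le\ep$, with $C$ from Lemma~\ref{position}. Then all difference quotients of $4\kappa(r)$ have the sign of $F'(\bxi)$ and modulus at least $\frac12\si|F'(\bxi)|$. Also $|\kappa(0)|\le C\si^2$. So for small $\si$ the function $\kappa$ has exactly one zero $r_*$ in $[-\ep,\ep]$, and $|r_*|\le C\si$.

By Lemma~\ref{equiv}(a), $z(r_*)$ gives a solution of Problem~\ref{prob}. The map $X^{-1}$ is bounded in $C^{1+\be}$ by \eqref{estY}, so \eqref{estR} and \eqref{estz} give $\ml E_{1,\be}\le C\si$. The transonic and entropy inequalities hold for small $\si$ because they are strict in \eqref{background}.

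Conversely, let $\ep_*$ be small compared with $\ep$. By Lemma~\ref{equiv}(b), any solution with $\ml E_{1,\be}\le\ep_*$ comes from a solution $(z,r)$ of \eqref{sys}-\eqref{rhs} with $|z|_{1+\be},|r|\le\ep$ and $\kappa=0$. Proposition~\ref{fixed} gives $z=z(r)$, and therefore $r=r_*$.

(ii) Put $\Lambda=\|\ml U_--\bar{\ml U}_-\|_{2,\al;\ml N_-}\le\ep_*$. Write $\u_-=\bar u_-\e_1+\nabla\psi$, with $\psi$ symmetric and zero at the entrance. On $x_i=\pm1$, symmetry reduces $\p_i\div(\rho\u_-)=0$ to $\p_i^3\psi=0$. Thus $\psi$ is of class $C^{3,\al}$ across the walls in $\{0\le x_1\le\xi(x'),\ x'\in\T\}$, with norm at most $C\Lambda$. This domain is uniformly Lipschitz. Whitney's theorem \cite[Chapter~VI]{Stein}, followed by averaging over the reflections, gives a symmetric extension $\tilde\psi$ to $[0,L]\times\T$ with $|\tilde\psi|_{3+\al}\le C\Lambda$.

Replace $W_-$ by the pair
\[
\tilde\u=\bar u_-\e_1+\nabla\tilde\psi,\qquad\tilde h=\bar B-\tfrac12|\tilde\u|^2-\si\Phi,
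\]
for which $\si_{1+\be}+\si_{2+\al}\le C(\si+\Lambda)$. The values on the front are unchanged, so $z(r_*)$ still solves \eqref{sys}-\eqref{rhs}. For small $\ep_*$ and $\si_*$, Proposition~\ref{fixed} applies to the new pair and gives $|z(r_*)|_{2+\al}\le C(\si+\Lambda)$. Returning to the variables $x$ by \eqref{estY} and \eqref{estR} with $\nu=2+\al$, we obtain $\ml E_{2,\al}\le C(\si+\Lambda)$.

(iii) Here $\Lambda\le C\si$ by Proposition~\ref{up}, so (ii) applies. The hypothesis clearly holds if $\Phi$ depends only on $x_1$. If $\Phi\in C^{4,\al'}(\ml N)$, then its even extension is of class $C^{4,\al'}$ by \eqref{data}. The hypothesis then follows from the compact embedding $C^{3,\al'}(\T)\subset H^{3+\al}(\T)$.
\end{proof}

\end{document}
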